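\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\coo}{\mathcal{O}}
\newcommand{\ideal}[1]{\mathcal{I}_{#1}}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[Space curves whose singularities cannot be deformed]{The general curve of a component of the Hilbert scheme of $\PP^3$ may be integral with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartshorne, Lella and Schlesinger proved that smooth curves in $\PP^3$ specialize to extremal curves, and that in characteristic zero so do reduced curves with planar singularities. Since all reduced space curve singularities are smoothable, one may hope to reach every integral curve by first deforming it to one with mild singularities. We show that no singularity can be ruled out in this way. Given finitely many reduced space curve singularities, defined over the algebraic closure of the prime field, we construct a component of the Hilbert scheme whose general member is an integral curve with exactly these singularities. It follows that there are components whose general member is integral and which contain no extremal curve.
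\end{abstract}

\maketitle

\section{Introduction}

The classification of space curves asks for the irreducible components of their Hilbert schemes, for the general member of each component, and for the way the components meet. Throughout this paper a \emph{curve} is a closed subscheme of $\PP^3$ of pure dimension one with no embedded points, and $H_{d,g}$ is the Hilbert scheme of curves of degree $d$ and arithmetic genus $g$. Martin-Deschamps and Perrin \cite{MDP} found in every nonempty $H_{d,g}$ a component $E_{d,g}$ made of the curves with the largest cohomology, called \emph{extremal}. This led to two questions \cite{H00,H01}. The strong one asks which components meet $E_{d,g}$. The weak one asks which can be joined to $E_{d,g}$ by a chain of components.

We recall what is known about the strong question. Nollet \cite{No} answered it positively in degree three. In degree four, Nollet and Schlesinger \cite{NS} found a component that misses $E_{d,g}$; its members are multiple lines of embedding dimension three at every point. Lella and Schlesinger \cite{LS} used a weighted initial ideal to specialize disjoint lines on a quadric to an extremal curve. With Hartshorne \cite{HLS} they then proved that a component meets $E_{d,g}$ exactly when its general member satisfies a condition $(*)$ on secant lines, recalled in Example \ref{five}. The condition holds for smooth irreducible curves and, in characteristic zero, for reduced curves with planar singularities.

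For integral curves the question thus becomes one about the singularities of the \emph{general} member of a component. There is no local obstruction to removing them, because every reduced curve singularity in three-space is smoothable \cite{Sc}. Global obstructions do exist: there are reduced curves \cite{Ta,HH}, and even integral ones \cite{H84}, that cannot be smoothed in $\PP^3$. We know of no earlier result that says which singularities can survive on a general curve. Our theorem says that all of them can.

We work over an algebraically closed field $k$ of any characteristic, and write $k_0\subseteq k$ for the algebraic closure of the prime field.

\begin{thm}\label{intro}
Let $B\subset\PP^3$ be a reduced curve and $\Sigma\subset B$ a finite set, both defined over $k_0$. Then some $H_{d,g}$ has an irreducible component whose general member is an integral curve which, after a projective transformation, is smooth outside $\Sigma$ and formally isomorphic to $B$ at every point of $\Sigma$.

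In particular, for every $n$ there is a component whose general member is integral and none of whose members lies on a surface of degree less than $n$. For $n\geq3$ such a component contains no extremal curve.
\end{thm}

The hypothesis on the field of definition cannot be dropped (Remark \ref{field}). The theorem answers the strong question negatively for integral curves. It does not answer the weak one: we do not know whether our curves can be joined to extremal curves by a longer chain.

The proof has three steps. In Section \ref{two} we find a reduced curve $D$ whose general links have the singularities of $B$. In Section \ref{three} we attach multiple lines to $D$ so that, in any deformation of the resulting curve $Y$, the curve $D$ can move only by projective transformations. In Section \ref{four} we link $Y$ to an integral curve. The link removes the multiple lines and keeps the constraint they impose.

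Several ideas are borrowed. The use of von Staudt's constructions to constrain a moduli problem comes from the work of Mn\"ev \cite{Mn} and Vakil \cite{Va}. Their theorems concern the singularities of the parameter space, while ours concerns those of the curves it parametrizes. That multiple lines of very negative genus stay multiple under deformation can be seen in \cite{No,NS}. The transfer of deformations across a link is due to Kleppe \cite{Kl}.

\section{Liaison and singularities}\label{two}

This section fixes notation, collects the facts on liaison that we use, and constructs the curve $D$. We put $R=k[[t]]$ and $K=k((t))$. The integral closure of $R$ in a finite extension of $K$ is again a power series ring over $k$, and we refer to this replacement as a \emph{finite base change}. For a point $q\in\PP^3$ we write $(\coo_q,\mx_q)$ for its local ring. For a matrix $M$, we write $I(M)$ for the ideal of its maximal minors. By the Hilbert--Burch theorem, the ideal of a curve at $q$ is $I(M)$ for an $(n+1)\times n$ matrix $M$ whose columns generate the relations among these minors. We may increase $n$ by adding an identity block.

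\begin{thm}[\cite{PS,Kl}; see also \cite{HMP}]\label{liaison}
\
\begin{enumerate}
\item Let $M$ be an $(n+1)\times n$ matrix over $\coo_q$ with $I(M)\neq\coo_q$. Let $u,v$ be columns such that $f_1=\det(M|u)$ and $f_2=\det(M|v)$ form a regular sequence. Then $(f_1,f_2):I(M|u|v)=I(M)$.
\item If curves $C$ and $Y$ are linked by two surfaces of degree $a$, then $H^1(\ideal{C}(j))$ is dual to $H^1(\ideal{Y}(2a-4-j))$.
\item If a flat family of curves is contained in a flat family of complete intersection curves, the linked curves of its fibres form a flat family.
\end{enumerate}
\end{thm}

The next lemma is a standard form of finite determinacy (compare \cite{Ar}). We include a proof that works in every characteristic.

\begin{lemma}\label{determinacy}
Let $B$ be a reduced curve and $M$ a Hilbert--Burch matrix of $B$ at $q$. For all large $e$, if $M'\equiv M \pmod{\mx_q^e}$, then $\widehat\coo_q/I(M')\cong\widehat\coo_{B,q}$.
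\end{lemma}

\begin{proof}
Consider the $\coo_q$-linear map $(\xi,P,Q)\mapsto \xi(M)+PM+MQ$, where $\xi$ is a derivation of $\coo_q$ and $P,Q$ are square matrices. It is surjective away from $B$, where $M$ is split injective. At a generic point of $B$, invertible row and column operations turn $M$ into the direct sum of an identity block and a column $(x,y)^T$ with $dx,dy$ independent. These operations do not change the cokernel, so the map is surjective there too. Hence its cokernel is killed by some $\mx_q^c$.

Suppose $M'\equiv M\pmod{\mx_q^j}$ with $j\geq 2c+2$. Then $M'-M=\xi(M)+PM+MQ$, where $\xi,P,Q$ have coefficients in $\mx_q^{j-c}$. Let $\tau$ be the change of coordinates $x_i\mapsto x_i+\xi(x_i)$, followed by multiplication by $1+P$ on the left and by $1+Q$ on the right. Then $\tau M\equiv M'$ modulo $\mx_q^{2(j-c)}$, so $\tau^{-1}M'\equiv M$ modulo $\mx_q^{j+1}$. Repeat this over $\widehat\coo_q$. The transformations tend to the identity, so their product converges, and it carries $M'$ to $M$.
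\end{proof}

\begin{defn}
A curve $C$ \emph{matches $B$ to order $N$ along $\Sigma$} if for every $q\in\Sigma$
\[
\ideal{C,q}+\mx_q^N=\ideal{B,q}+\mx_q^N
\qquad\text{and}\qquad
\widehat\coo_{C,q}\cong\widehat\coo_{B,q}.
\]
\end{defn}

We regard forms as functions near $\Sigma$ by dividing them by powers of a fixed linear form, defined over $k_0$, that vanishes at no point of $\Sigma$.

\begin{prop}\label{curveD}
Let $B,\Sigma$ be as in Theorem \ref{intro}, and let $N\geq1$. There are a reduced curve $D\supset\Sigma$, defined over $k_0$ and smooth outside $\Sigma$, and surjective $\coo_q$-linear maps $\rho_q:\ideal{D,q}\to k^2$ for $q\in\Sigma$, with the following property.

Let $Y$ be a curve that coincides with $D$ near $\Sigma$, and let $C$ be linked to $Y$ by forms $f_1,f_2$. If $\rho_q(f_1),\rho_q(f_2)$ are linearly independent for all $q\in\Sigma$, then $C$ matches $B$ to order $N$ along $\Sigma$.
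\end{prop}

\begin{proof}
Choose Hilbert--Burch matrices $M_q$ of $B$, defined over $k_0$ and all of the same size $(n+1)\times n$. Take $e\geq N$ so large that Lemma \ref{determinacy} applies to each. Let $A$ be a general $(n+1)\times(n+2)$ matrix of forms of large degree over $k_0$, subject to
\[
A\equiv (M_q\,|\,0\,|\,0) \pmod{\mx_q^e}\qquad (q\in\Sigma),
\]
and let $D$ be defined by $I(A)$. The first order jet of $A$ at a point outside $\Sigma$ is unrestricted. Among such jets, those of rank at most $n-1$ have codimension $6$, and those of rank $n$ that are not transverse to the rank $n$ locus have codimension $4$. So $D$ is smooth of dimension one outside $\Sigma$. It is then Cohen--Macaulay of codimension two everywhere, hence reduced.

Fix $q\in\Sigma$ and write $A=(M|u|v)$ near $q$. The ideal $\ideal{D,q}$ is generated by
\[
p_1=\det(M|u),\qquad p_2=\det(M|v),\qquad h_1,\dots,h_n,
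\]
where $h_j$ is the determinant of $(M|u)$ with its $j$-th column replaced by $v$. Up to signs, the rows of $A$ generate the relations among these minors. So in any relation the coefficients of $p_1$ and $p_2$ lie in $\mx_q$, and we can define
\[
\rho_q\Big(\alpha_1p_1+\alpha_2p_2+\sum\beta_jh_j\Big)=(\alpha_1(q),\alpha_2(q)).
\]
If $\rho_q(f_1),\rho_q(f_2)$ are independent, we can change the generators of $(f_1,f_2)\coo_q$ so that
\[
f_1=p_1+\sum\lambda_jh_j,\qquad f_2=p_2-\sum\mu_jh_j .
\]
View $\lambda,\mu$ as rows and put $M'=M+v\lambda+u\mu$. By multilinearity,
\[
f_1=\det(M'|u),\qquad f_2=\det(M'|v),\qquad I(M'|u|v)=\ideal{D,q}.
\]
Since $M'\equiv M_q\pmod{\mx_q^e}$, the ideal $I(M')$ is proper, and Theorem \ref{liaison}(1) gives $\ideal{C,q}=I(M')$. This congruence and Lemma \ref{determinacy} finish the proof.
\end{proof}

\section{Multiple lines}\label{three}

In this section $D$ is a reduced curve defined over $k_0$, smooth outside a finite set $\Sigma\subset D$. We first find lines whose crossings determine $D$. We then put multiple structures on them that prevent the crossings from being smoothed. We call $\gamma\in\PGL_4(R)$ \emph{small} if it is the identity modulo $t$.

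\begin{prop}\label{lines}
There is a finite set $\LL$ of lines, missing $\Sigma$ and not contained in $D$, with the following properties. Put $X=D\cup\bigcup_{L\in\LL}L$.
\begin{enumerate}
\item Every point where $D$ meets a line of $\LL$ is an ordinary node of $X$. The lines of $\LL$ through any other point lie in the union of two planes.
\item Suppose given a line $L_K\subset\PP^3_K$ specializing to $L$ for each $L\in\LL$, and a geometrically reduced curve $W\subset\PP^3_K$ with $\deg W=\deg D$. Assume that $L_K$ meets $W$ whenever $L$ meets $D$, and that $L_K$ meets $L'_K$ whenever $L\cap L'$ is a point on no third line of $\LL$. Then $\gamma W=D_K$ for some small $\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
All choices are made over $k_0$.

\emph{Step 1: lines that determine $D$.}
Let $G$ be the Grassmannian of lines and $\Delta\subset G$ the reduced divisor of lines meeting $D$. By choosing general points on components of $\Delta$ one at a time, we obtain a finite set $\LL_0\subset\Delta$ such that every section of $\coo_G(\deg D)$ vanishing on $\LL_0$ vanishes on $\Delta$. This is a linear condition, so it remains true over any extension field. The lines of $\LL_0$ are disjoint, and each meets $D$ transversally in one point, which is not in $\Sigma$.

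If $W$ as in (2) meets every line of $\LL_0$, its Chow form vanishes on $\Delta$. Thus every line meeting $D_K$ meets $W$. It follows that $D_K\subseteq W$, and so $W=D_K$. It is therefore enough to force $\gamma L_K=L$ for $L\in\LL_0$. All further lines will be disjoint from $D$.

\emph{Step 2: coordinates.}
Take a general line $\Lambda$, two general planes $H,H'\supset\Lambda$, and general points $o_1,o_2\in H$ and $o'_1,o'_2\in H'$. For $L\in\LL_0$ put $p_L=L\cap H$ and $p'_L=L\cap H'$. Add to $\LL_0$ the line $\Lambda$ and the lines
\begin{equation}\label{joins}
o_1o_2,\qquad o'_1o'_2,\qquad o_ip_L,\qquad o'_ip'_L\qquad (i=1,2,\ L\in\LL_0).
\end{equation}
Choose a coordinate on $\Lambda$ in which the lines (\ref{joins}) meet $\Lambda$ at finite points. These points are elements of $k_0$.

Enlarge this set of points to a finite set $\Theta\subset k_0$, containing $0$ and $1$, with the following property: if $\sigma:\Theta\to R$ fixes $0$ and $1$, satisfies $\sigma(a)\equiv a\pmod t$, and respects all relations $a+b=c$ and $ab=c$ that hold in $\Theta$, then $\sigma(a)=a$ for all $a$. To do so, write the minimal equation of each given number $a$ over the prime field as $P(a)=Q(a)$, where $P,Q$ have nonnegative integer coefficients. Include all intermediate values in a computation of $P(a)$ and $Q(a)$ from $0,1,a$ by sums and products. Then $\sigma(a)$ satisfies the same equation, so it lies in $k$ and equals $a$. The intermediate values are then fixed as well.

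\emph{Step 3: von Staudt's constructions.}
Consider a complete quadrangle in $H$ with no vertex on $\Lambda$. Its three pairs of opposite sides belong to a pencil of conics, so they cut on $\Lambda$ three pairs of points whose quadratic equations are linearly dependent.

Conversely, let $\{a,a'\},\{b,b'\},\{c,c'\}$ be mutually disjoint pairs with dependent equations; a pair may be a double point. Take a triangle $P_1P_2P_3$ with vertices off $\Lambda$, whose sides opposite to $P_1,P_2,P_3$ pass through $a,b,c$. Put $P_4=P_1a'\cap P_2b'$. Since the pairs are disjoint, $P_4$ is neither on $\Lambda$ nor on a side of the triangle. The line $P_3P_4$ passes through $c'$, because only one member of the pencil spanned by the first two pairs contains $c$. Thus a quadrangle cuts the given pairs. After a general projectivity of $H$ fixing $\Lambda$ pointwise, its sides miss the finite set $D\cap H$.

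Now
\[
\begin{array}{ll}
\{\infty,\infty\},\ \{0,c\},\ \{a,b\} &\text{ are dependent if and only if } c=a+b,\\
\{0,\infty\},\ \{1,c\},\ \{a,b\} &\text{ are dependent if and only if } c=ab.
\end{array}
\]
Add the six sides of such a quadrangle for each relation $a+b=c$ in $\Theta$ with $a,b\neq0$, and for each relation $ab=c$ with $a,b\notin\{0,1\}$. Add also a general line of $H$ through each point of $\Theta\cup\{\infty\}$. Call the resulting set $\LL_1$, and call a point \emph{marked} if it lies on at least two of its lines.

\emph{Step 4: reduction to simple crossings.}
If the lines of $\LL_1$ through a marked point are coplanar, add one general line through that point. This gives a set $\LL_2$. The lines of $\LL_1\setminus\LL_0$ lie in $H\cup H'$, and those of $\LL_0$ miss $\Lambda$ and each other. So $\LL_2$ satisfies (1).

Finally, for each pair $L,L'\in\LL_2$ of intersecting lines, add two general lines $E,E'$ of the plane they span, and call the resulting set $\LL$. One of $L,L'$ misses $D$, so this plane contains no component of $D$. Hence each new line misses $D$ and all the earlier crossing points, and (1) still holds.

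\emph{Step 5: proof of (2).}
With the notation of Step 4, the lines $E_K,E'_K$ span a plane. Each of $L_K,L'_K$ meets their union in two distinct points, so lies in this plane. Thus \emph{all} intersections between lines of $\LL_2$ persist over $K$. Lines that meet pairwise are concurrent or coplanar, and both properties pass to specializations. Therefore the lines through a marked point $p$ deform to lines through one point $p_K$, which specializes to $p$. For the same reason the lines of $\LL_1$ in $H$ remain coplanar.

The points $0,\infty,o_1,o'_1$ span $\PP^3$. After a small transformation we may assume that $p_K=p$ for these four points and for $1\in\Lambda$. The deformed quadrangles show that $a\mapsto a_K$ respects the relations in $\Theta$, so $a_K=a$ for all $a\in\Theta$. The lines $o_1o_2$ and $o'_1o'_2$ now contain two constant points each, so they are constant. We are still free to rescale the basis vectors corresponding to $o_1$ and $o'_1$, and we use this to make $o_2$ and $o'_2$ constant. Then all the lines (\ref{joins}) are constant. So are the points $p_L,p'_L$, and hence the lines of $\LL_0$. Step 1 completes the proof.
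\end{proof}

Let $S$ be a surface that contains the line $L:\ x=y=0$ and is generically smooth along it. Its equation has the form
\[
\varphi\equiv h\,(xF+yG) \pmod{(x,y)^2},
\]
with $h,F,G$ forms in $k[z,w]$ and $F,G$ coprime. We write $\kappa(S,L)$ for the common degree of $F$ and $G$. It is the degree of the map that sends a point of $L$ to the tangent plane of $S$. The next lemma says that a multiple line on $S$ cannot split when this degree is large.

\begin{lemma}\label{gauss}
Let $Z\subset\PP^3_K$ be a geometrically reduced curve of degree $n$, with flat limit $Z_0\subset S$. If $L$ has multiplicity at least two in $Z_0$, then $\kappa(S,L)\leq n(n-1)$.
\end{lemma}

\begin{proof}
Let $\mathcal Z\subset\PP^3_R$ be the closure of $Z$. Choose the line $z=w=0$ generally. The projection $\pi=[z:w]:\mathcal Z\to\PP^1_R$ is then finite, and generically \'etale on $Z$. Put $w=1$, and let $V$ be the discrete valuation ring $R[z]_{(t)}$, with fraction field $K(z)$ and residue field $k(z)$. The scheme $\mathcal Z_V\subset\mathbb A^2_V$ is finite and flat over $V$. Its geometric generic fibre consists of $n$ distinct points $(x_i,y_i)$. Extend the valuation to a field containing their coordinates. By hypothesis two of the points, say the first two, reduce to the origin.

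Consider
\[
\Phi(u,v)=\prod_{i\neq j}\big(u(x_i-x_j)+v(y_i-y_j)\big).
\]
Up to sign, this is the discriminant of the characteristic polynomial of the map $ux+vy:\pi_*\coo_Z\to\pi_*\coo_Z(1)$. So it is a nonzero element of $K[z,u,v]$ of degree at most $n(n-1)$ in $z$. After multiplying by a power of $t$, it has a nonzero reduction $\overline\Phi\in k[z,u,v]$. By Gauss's lemma, $\overline\Phi$ is divisible over the extended residue field by $u\xi+v\eta$, where $[\xi:\eta]$ is the reduction of $[x_1-x_2:y_1-y_2]$.

Since $Z_0\subset S$, some polynomial in $V[x,y]$ that reduces to $\varphi$ vanishes on $\mathcal Z_V$. Subtract its values at the first two points, divide by whichever of $x_1-x_2$ and $y_1-y_2$ has smaller valuation, and reduce. We get $F\xi+G\eta=0$. Hence $\overline\Phi$ vanishes at $(u,v)=(F,G)$. As $F,G$ are coprime, $Gu-Fv$ divides $\overline\Phi$ in $k[z,u,v]$. The degree of $Gu-Fv$ in $z$ is $\kappa(S,L)$.
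\end{proof}

\begin{prop}\label{curveY}
There is a curve $Y\supset D$ with the following properties.
\begin{enumerate}
\item $Y$ coincides with $D$ near $\Sigma$. It lies on a normal surface $S$, and is a Cartier divisor on $S\setminus\Sigma$.
\item Let $\mathcal Y\subset\PP^3_R$ be a flat family with special fibre $Y$. After a finite base change, there is a small $\gamma$ such that $\gamma Y_K$ contains $D_K$ and coincides with it near $\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\LL$ and $X$ from Proposition \ref{lines}, and let $S$ be a general surface of large degree $s$ containing $X$. It is smooth outside $\operatorname{Sing}X$: being singular imposes four conditions at a point off $X$, and two at a smooth point of $X$. In particular $S$ is normal. It is also smooth wherever $X$ has embedding dimension two, hence along $D\setminus\Sigma$.

Let $p\notin\Sigma$ be a singular point of $S$. By Proposition \ref{lines}(1), $\ideal{X,p}$ contains a product of two independent linear forms. So the quadratic part at $p$ of the general equation $\varphi$ is not a square. Therefore
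\[
\widehat\coo_{S,p}\cong k[[x,y,z]]/(xy-z^{r+1})
\]
for some $r$, and $r+1$ times any Weil divisor is Cartier at $p$. The integer $r$ is at most the Tjurina number of $S$ at $p$. These numbers have a bound $\tau$ independent of $s$. Indeed, multiplying one such equation by a form that vanishes at no point of $\operatorname{Sing}X$ does not change them, and they are upper semicontinuous.

Choose \emph{distinct} positive multiples $m_L$ of $(\tau+2)!$, one for each $L\in\LL$, and put $\delta=\deg D+\sum m_L$. For $L\in\LL$, the image $\mathcal N$ of $\ideal{X}$ in $\ideal{L}/\ideal{L}^2$ has finite colength $c_L$. A general $\varphi$ gives a nowhere vanishing section of the globally generated rank two bundle $\mathcal N(s)$. As a section of $\coo_L(s-1)^2$ it therefore has at most $c_L$ zeros, counted with multiplicity. Thus $\kappa(S,L)\geq s-1-c_L$. We now fix $s$ so large that $\kappa(S,L)>\delta^2$ for all $L$, and let $Y$ be the curve defined by the Weil divisor
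\[
Y=D+\sum_{L\in\LL}m_LL
\]
on $S$. It satisfies (1).

Let $\mathcal Y$ be as in (2). After a finite base change, the cycle of $Y_K$ is $\sum a_jZ_j$ with the $Z_j$ distinct and geometrically integral. It specializes to $D+\sum m_LL$. The flat limit of $\bigcup Z_j$ lies in $Y\subset S$, and its degree is at most $\delta$. By Lemma \ref{gauss}, each $L\in\LL$ occurs in the limit of exactly one $Z_j$, and with multiplicity one. For this $j$ we get $a_j=m_L$. The numbers $m_L$ are distinct and greater than one, so the limit of $Z_j$ contains no other line of $\LL$ and no component of $D$. Hence $Z_j$ is a line $L_K$. The remaining $Z_j$ have $a_j=1$, and their union $W$ specializes to $D$ as a cycle.

Let $p$ be a point of $X$ that lies on just two components, one of them a line $L\in\LL$. Near $p$, the support of $\mathcal Y$ is the union of two surfaces through $p$: the closure of $L_K$, and the closure of another line $L'_K$ or of $W$. The ring $\coo_{\mathcal Y,p}$ is Cohen--Macaulay of dimension two, so its punctured spectrum is connected \cite{H62}. The two surfaces thus meet in dimension one. Their special fibres meet in a finite set, so their generic fibres meet.

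Proposition \ref{lines}(2) now gives a small $\gamma$ with $\gamma W=D_K$. The lines $\gamma L_K$ miss $\Sigma$, because their limits do. Away from these lines $\gamma Y_K$ is Cohen--Macaulay and generically reduced, so it equals $D_K$.
\end{proof}

\section{The main result}\label{four}

We can now prove a more precise form of the first assertion of Theorem \ref{intro}. It controls a whole neighbourhood in the Hilbert scheme, and it prescribes the embedding near $\Sigma$ to any finite order.

\begin{thm}\label{main}
Let $B\subset\PP^3$ be a reduced curve and $\Sigma\subset B$ a finite set, both defined over $k_0$, and let $N\geq1$. There is a nonempty open subset $U$ of some $H_{d,g}$ such that every curve in $U$ is integral and, after a projective transformation, is smooth outside $\Sigma$ and matches $B$ to order $N$ along $\Sigma$.
\end{thm}

\begin{proof}
Take $D$ and the maps $\rho_q$ from Proposition \ref{curveD}, and $Y\subset S$ from Proposition \ref{curveY}. Choose $a$ so large that $\ideal{Y}(a-1)$ is globally generated and $H^1(\ideal{Y}(a-4))=0$. Let $C$ be linked to $Y$ by two general forms $f_1,f_2\in H^0(\ideal{Y}(a))$, and let $d,g$ be its degree and genus. The vectors $\rho_q(f_1),\rho_q(f_2)$ are independent, so $C$ matches $B$ to order $N$ along $\Sigma$.

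We first show that $C$ is integral and smooth outside $\Sigma$, by the Bertini argument of \cite{PS}. Let $P$ be the blow-up of $\PP^3\setminus\Sigma$ along $Y$. Locally $\ideal{Y}=(\varphi,\psi)$, with $\varphi$ the equation of $S$, and $P$ is the hypersurface $\varphi T_1=\psi T_0$. Over a point of $Y$ where $S$ is smooth, $P$ has at most one singular point. So $P$ is an integral threefold whose singular locus has dimension at most one.

The system $H^0(\ideal{Y}(a))$ embeds $P$ in a projective space, and the fibres over $Y$ become a one dimensional family of lines. A general linear space of codimension two contains none of these lines and misses $\operatorname{Sing}P$. Hence $f_1,f_2$ cut on $P$ a smooth irreducible curve, which maps to $\PP^3\setminus\Sigma$ by a closed immersion. Its image agrees with $C$ away from $Y$. Since $f_1,f_2$ generate $\ideal{Y}$ at the generic points of $Y$, no component of $C$ lies in $Y$. So $C$ is the closure of this image.

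Next we describe the curves near $C$. Let $T$ be the scheme of triples $(Y',f'_1,f'_2)$ such that
\begin{itemize}
\item $Y'$ is a curve with the degree and genus of $Y$, which contains $D$ and coincides with $D$ near $\Sigma$;
\item $f'_1,f'_2\in H^0(\ideal{D}(a))$ are coprime and vanish on $Y'$;
\item $\rho_q(f'_1),\rho_q(f'_2)$ are independent for all $q\in\Sigma$.
\end{itemize}
These conditions are locally closed, so $T$ is of finite type over $k$. By Theorem \ref{liaison}(3), linking and then applying a projective transformation defines a morphism $\PGL_4\times T\to H_{d,g}$. Its image $\mathcal F$ is constructible. By Proposition \ref{curveD}, every curve in $\mathcal F$ matches $B$ to order $N$ along $\Sigma$ after a projective transformation.

We claim that $\mathcal F$ contains a neighbourhood of $[C]$. If not, there is a flat family $\mathcal C\subset\PP^3_R$ with special fibre $C$ whose generic point is not in $\mathcal F$. By Theorem \ref{liaison}(2), $H^1(\ideal{C}(a))=0$. So $f_1,f_2$ lift to forms $\tilde f_1,\tilde f_2$ over $R$ that vanish on $\mathcal C$. They link $\mathcal C$ to a flat family $\mathcal Y$ with special fibre $Y$. By Proposition \ref{curveY}, after a finite base change and a small transformation, $Y_K$ contains $D_K$ and coincides with it near $\Sigma$. The forms $\tilde f_i$ now lie in $H^0(\ideal{D}(a))\otimes_kR$, and they still reduce to $f_i$. Hence $\rho_q(\tilde f_1),\rho_q(\tilde f_2)$ are independent. Thus $(Y_K,\tilde f_1,\tilde f_2)$ is a $K$-point of $T$, and its link is $C_K$. This contradiction proves the claim.

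Let $U\subset\mathcal F$ be an open neighbourhood of $[C]$ consisting of integral curves. It remains to exclude additional singular points. For a curve $C'$ in $U$, let $\ell(C')$ be the length of the subscheme defined by the first Fitting ideal of $\Omega_{C'}$. It is a sum of positive contributions from the singular points, each depending only on the complete local ring. It is upper semicontinuous, so after shrinking $U$ we have $\ell(C')\leq\ell(C)$. The points where $C'$ matches $B$ already contribute $\ell(C)$. Hence $C'$ has no other singular point.
\end{proof}

\begin{remark}\label{field}
Curves defined over $k_0$ are dense in every component of $H_{d,g}$. So a singularity that occurs on all curves of a nonempty open set has a model over $k_0$. For instance, four concurrent lines in a plane with transcendental cross ratio cannot be prescribed. Theorem \ref{main} shows that there is no other restriction.
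\end{remark}

\begin{remark}
If $B$ has a node at the single point of $\Sigma$, we obtain a component whose general curve is integral with exactly one node. The theorem also has content when $B$ is smooth. If $B$ is a line, we obtain a component whose general curve is smooth and has a tangent line with contact of order at least $N$.
\end{remark}

\begin{example}\label{five}
A single unibranch point of multiplicity five is enough to keep a component away from the extremal curves. By the main theorem of \cite{HLS}, a component meets $E_{d,g}$ if and only if its general curve $C$ satisfies the following condition.
\begin{itemize}
\item[$(*)$] There is a point $p$ such that $\deg(C\cap L)\leq2$ for every line $L$ through $p$, with equality for only finitely many lines; and for each of these lines, the double line $2L$ in some plane meets $C$ in degree at most $3$.
\end{itemize}
Apply Theorem \ref{main} to the branch $(x,y,z)=(s^5,s^6,s^7)$ at the origin $q$, with $N=3$. For a curve $C$ in $U$, in suitable coordinates, $\ideal{C,q}\subset(y^2-xz)+\mx_q^3$. So every line through $q$ meets $C$ in degree at least $2$. Every planar double line through $q$ meets $C$ in degree at least $4$, because the intersection contains the subscheme of the plane defined by $\mx_q^3$ and two quadratic forms. Thus $(*)$ fails for every $p$.
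\end{example}

The last assertion of Theorem \ref{intro} does not need the criterion of \cite{HLS}.

\begin{corollary}
For every $n\geq2$ there is an irreducible component $V$ of some $H_{d,g}$ whose general member is an integral local complete intersection with one singular point, and none of whose members lies on a surface of degree less than $n$. If $n\geq3$, then $V\cap E_{d,g}=\emptyset$, and no irreducible flat family of curves contains both a general member of $V$ and an extremal curve.
\end{corollary}

\begin{proof}
Let $B$ be the cone, with vertex $q$, over the transverse intersection of two plane curves of degree $n$ defined over $k_0$. Apply Theorem \ref{main} with $\Sigma=\{q\}$ and $N=n$, and let $V$ be a component that meets $U$. The set of curves $C$ such that $\ideal{C,p}\subseteq\mx_p^n$ for some point $p$ is closed in $H_{d,g}$. It contains $U$, hence $V$. Every surface containing such a curve has a point of multiplicity at least $n$, and so has degree at least $n$.

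Extremal curves lie on quadric surfaces \cite{MDP}, so $V$ misses $E_{d,g}$ when $n\geq3$. Finally, a general point of $V$ lies on no other component, so every irreducible family through it is contained in $V$.
\end{proof}

\end{document}
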